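\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\QED}{\hfill\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bI}{{\bf I}}
\newcommand{\cW}{\mathcal{W}}

\title{A Short Proof for the Degrees of Freedom of\\ Multi-Way Relay MIMO Interference Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of C.~Wang's theorem on the 4-user relay MIMO $Y$ channel: with $M$ antennas per user and $N$ antennas at the relay, each message has $\max(\min(\frac M3,\frac N7),\min(\frac{2M}7,\frac N6))$ spatially normalized degrees of freedom (DoF). The converse consists of the single-user bound and one chain rule expansion. Only one term of that expansion needs attention, and it becomes negligible once two users are made orthogonal at the relay. The achievability consists of a matrix inversion, at the users when $M/N=3/7$ and at the relay when $M/N=7/12$. In both cases invertibility is proved by hand in a few lines. The converse also covers users who adapt their transmissions to what they hear, and the same proof gives the DoF of the two-way relay MIMO $X$ channel.
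\end{abstract}

\section{Introduction}

When users exchange messages through a relay, the relay does not have to separate all the messages. It is enough to forward the sum of the two symbols exchanged by each pair of users, because each user can remove its own symbol. The DoF of such a network are therefore governed by how many of these sums can be kept apart with the available antennas.

\subsection{The Problem}

Four users with $M$ antennas each exchange twelve messages, one for each ordered pair, through a relay with $N$ antennas. Wang \cite{Wang} determined the spatially normalized DoF per message of this network. The answer has four linear pieces, with breakpoints at $M/N=3/7$, $1/2$ and $7/12$. We look for a proof that is short and that includes every rank verification.

\subsection{Prior Work}

Signal alignment for network coding is due to Lee, Lim and Chun \cite{LLC}, who treated three users. Chaaban, Ochs and Sezgin \cite{COS} settled the 3-user problem for all antenna numbers, allowing adaptive encoders. The pairwise alignment scheme used at $M/N=7/12$ appears in \cite{LLL,Yuan}, and further schemes for $N>2M$ appear in \cite{Yuan,WY}.

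The proof in \cite{Wang} uses three genie-aided arguments for the converse, in which each user's signal is a function of its messages alone. At $(M,N)=(3,7)$ it solves five coupled alignment equations. It then verifies two rank conditions, one of them for a $35\times36$ matrix, on a numerical example.

The closest work, and the simplest earlier route that we know, is the generalized signal alignment of Liu and Tao \cite{LT1,LT2}; see also \cite{LTY}. It is developed for $K$ users and recovers the theorem at $K=4$. Their relay first compresses its observation using left null vectors of the users' channels, and the users then solve alignment equations in the compressed space. In \cite{LT1}, the nonsingularity of the resulting matrix is supported by a brief remark on generic channels, and the point $7/12$ is quoted from \cite{LLL}. The converse there keeps two of the genie-aided arguments and replaces the third by adding relay antennas.

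\subsection{Contribution}

The theorem is Wang's, and the two transmission schemes are those of \cite{LLL,Yuan} and of \cite{LT1,LT2}. Our contribution is the proof, which is simplified in three places.
\begin{itemize}
\item One inequality, (\ref{eq:main}) below, gives all three bounds other than the single-user bound. Its error term is removed by an exact conditional independence, so the relay never has to reconstruct signals ``up to noise''.
\item At $M/N=3/7$ no alignment equation is solved. Each user inverts a square matrix $\bQ_k\bH_k$. This matrix is invertible because $\bQ_k$ has full rank and does not depend on $\bH_k$.
\item At $M/N=7/12$ the only thing to check is that one square linear system is nonsingular. We exhibit a channel for which this can be seen without calculation.
\end{itemize}
Several ingredients are borrowed. Decoding the users' messages successively at the relay is the idea of the converses in \cite{COS,Wang}, and adding relay antennas is from \cite{LT1}. The conditional independence is a Gaussian form of the rectangle property of communication protocols \cite{KN}; compare the dependence balance of \cite{HW}. Testing a determinant on one channel is standard \cite{WGJ}, and our test channel completes an incidence pattern used in the appendix of \cite{Wang}.

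\subsection{Significance}

The proof occupies Sections \ref{sec:ob} and \ref{sec:ib}. It uses only linear algebra, Fano's inequality and basic facts about Gaussian channels. It also shows that feedback through the full-duplex relay does not increase the spatially normalized DoF.

\section{System Model}\label{sec:model}

For distinct $k,j\in\{1,2,3,4\}$, user $k$ has a message $W_{kj}$ for user $j$. The twelve messages are independent and uniform, each with entropy $nR$, where $n$ is the block length. All nodes are full duplex. At time $t$ the relay and user $k$ receive
\[
Y_R(t)=\sum_{k=1}^4\bH_kX_k(t)+Z_R(t),\qquad Y_k(t)=\bar\bH_kX_R(t)+Z_k(t),
\]
where $\bH_k$ is $N\times M$ and $\bar\bH_k$ is $M\times N$. The noise vectors are $\mathcal{CN}(0,\bI)$ and independent across nodes and time. Every node has average power at most $P$. The relay chooses $X_R(t)$ from $Y_R^{t-1}$ and private randomness. User $k$ chooses $X_k(t)$ from its own messages and $Y_k^{t-1}$, and decodes from its own messages and $Y_k^n$.

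The channel matrices are constant and known to all nodes. The entries of the $\bH_k$ are drawn independently from continuous distributions, and so are those of the $\bar\bH_k$. The two families may depend on each other; for example, $\bar\bH_k=\bH_k^T$ is allowed. We use one consequence: a nonzero polynomial in the entries of either family is almost surely nonzero. In particular, distinct $\bH_k$ placed side by side form a matrix of full rank almost surely.

Let $C(P)$ be the supremum of the rates $R$ achievable with vanishing error probability. The DoF per message are $d=d(M,N)=\limsup_{P\to\infty}C(P)/\log P$. As in \cite{WGJ,Wang}, the \emph{spatially normalized} DoF are $\sup_{q\in\mathbb Z^+}d(qM,qN)/q$, where each enlarged network has channels drawn as above.

The network just described is the 4-user relay MIMO $Y$ channel. Deleting $W_{12},W_{21},W_{34},W_{43}$ gives the two-way relay MIMO $X$ channel.

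{\it Notations:} $\cW$ is the set of all messages, $W_{k*}$ those sent by user $k$, and $W_{*k}$ those intended for user $k$. The letter $e$ denotes an unordered pair of users. $\bA^T$ and $\bA^\dagger$ are the transpose and conjugate transpose. $O(n)$ is a term bounded by $cn$ for large $n$, where $c$ does not depend on $P\ge1$.

\section{Main Results}

\subsection{All Unicast: The 4-User MIMO $Y$ Channel}

\begin{definition}
Let
\begin{equation}\label{eq:dstar}
d_Y^*=\max\Big(\min\Big(\frac M3,\frac N7\Big),\min\Big(\frac{2M}7,\frac N6\Big)\Big)
=\min\Big(\frac M3,\ \frac N6,\ \frac{\max(N,2M)}7\Big).
\end{equation}
\end{definition}
The two forms agree because $\min$ distributes over $\max$, $N/7\le N/6$ and $2M/7\le M/3$. We use the first form for the achievability and the second for the converse.

\begin{lemma}[DoF Converse]\label{lem:ob}
For all $M$ and $N$, almost surely $d\le d_Y^*$.
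\end{lemma}

\begin{lemma}[DoF Achievability]\label{lem:ib}
If $s\le d_Y^*$ is an even positive integer, then almost surely linear beamforming achieves $s$ DoF per message.
\end{lemma}

These lemmas are proved in Sections \ref{sec:ob} and \ref{sec:ib}.

\begin{theorem}[Wang \cite{Wang}]\label{thm:y}
For all $M$ and $N$, the spatially normalized DoF per message of the 4-user relay MIMO $Y$ channel equal $d_Y^*$ almost surely.
\end{theorem}
{\it Proof:} Scaling $M$ and $N$ by $q$ scales $d_Y^*$ by $q$. So Lemma \ref{lem:ob} gives $d(qM,qN)\le qd_Y^*$ for every $q$. Since $84d_Y^*$ is an even integer, Lemma \ref{lem:ib} gives equality at $q=84$. \QED

\subsection{Multiple Unicast: The Two-Way Relay MIMO $X$ Channel}

\begin{theorem}[Wang \cite{Wang}]\label{thm:x}
For all $M$ and $N$, the spatially normalized DoF per message of the two-way relay MIMO $X$ channel equal $d_X^*=\max(\min(\frac M2,\frac N5),\min(\frac{2M}5,\frac N4))$ almost surely.
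\end{theorem}
The proof differs only in the counts, which are given in Appendix \ref{app:x}.

\section{DoF Converse: Proof of Lemma \ref{lem:ob}}\label{sec:ob}

Fix the channel matrices and a sequence of codes of rate $R$ with vanishing error probability. Fano's inequality and the Gaussian entropy bound at user 1 give the single-user bound
\[
3nR\le I(W_{*1};Y_1^n\mid W_{1*})+o(n)\le h(Y_1^n)-h(Z_1^n)+o(n)\le nM\log P+O(n).
\]
Hence $d\le M/3$.

For the other bounds, let $\Omega$ consist of the downlink noises $Z_1^n,\dots,Z_4^n$ and the relay's private randomness. It is independent of $(\cW,Z_R^n)$. Put $S=(\Omega,Y_R^n)$. Everything the users hear up to time $t$ is determined by $(\Omega,Y_R^{t-1})$. Therefore
\begin{gather}
X_k(t)\ \text{is a function of}\ (W_{k*},\Omega,Y_R^{t-1}),\label{eq:enc}\\
H(W_{*k}\mid W_{k*},S)=o(n),\label{eq:fano}
\end{gather}
the latter by Fano's inequality. By (\ref{eq:enc}), $h(Y_R^n\mid\cW,\Omega)=h(Z_R^n)$, so
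\begin{equation}\label{eq:cap}
I(\cW;S)=I(\cW;Y_R^n\mid\Omega)\le h(Y_R^n)-h(Z_R^n)\le nN\log P+O(n).
\end{equation}

\subsection{One Chain Rule $\Longrightarrow d\le N/6$}

Let $\cW'$ be the ten messages other than $W_{34}$ and $W_{43}$, and put $\Delta=H(W_{34}\mid\cW',S)$. Expand $H(\cW\mid S)$ by the chain rule along the six groups
\begin{equation}\label{eq:order}
\underbrace{W_{12},W_{13},W_{14}}_{\le\,3nR}\quad
\underbrace{W_{21},W_{31},W_{41}}_{o(n)}\quad
\underbrace{W_{23},W_{24}}_{\le\,2nR}\quad
\underbrace{W_{32},W_{42}}_{o(n)}\quad
\underbrace{W_{34}}_{\Delta}\quad
\underbrace{W_{43}}_{o(n)}.
\end{equation}
Under each group is its entropy given $S$ and the earlier groups. The three $o(n)$ entries follow from (\ref{eq:fano}) with $k=1,2,3$, since each of these groups lies in $W_{*k}$ and comes after all of $W_{k*}$. As $12nR=I(\cW;S)+H(\cW\mid S)$, (\ref{eq:cap}) yields
\begin{equation}\label{eq:main}
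7nR\le nN\log P+\Delta+O(n).
\end{equation}
The trivial bound $\Delta\le nR$ gives $d\le N/6$.

\subsection{Two Orthogonal Users $\Longrightarrow d\le\max(N,2M)/7$}

Suppose first that $\bH_3^\dagger\bH_4=0$. By (\ref{eq:enc}), the density of $Y_R^n$ at $y^n$, given $\cW$ and $\Omega$, is
\[
\pi^{-nN}\prod_{t=1}^n\exp\Big(-\Big\|y(t)-\sum_k\bH_kx_k(t)\Big\|^2\Big),
\]
where $x_k(t)$ is determined by $(W_{k*},\Omega,y^{t-1})$. Fix $y^n$, $\Omega$ and $\cW'$. Then $x_1(t)$ and $x_2(t)$ are fixed, $x_3(t)$ depends only on $W_{34}$, and $x_4(t)$ depends only on $W_{43}$. By orthogonality, the squared norm has no cross term between $x_3(t)$ and $x_4(t)$. So the density is a function of $W_{34}$ times a function of $W_{43}$. The prior is uniform, so these two messages are independent given $(\cW',S)$. By (\ref{eq:fano}) with $k=4$,
\[
\Delta=H(W_{34}\mid W_{43},\cW',S)=o(n),
\]
and (\ref{eq:main}) gives $d\le N/7$. So far the channel matrices were otherwise arbitrary, and $N$ entered only as the number of receive antennas of the relay.

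Now take generic channels and put $L=\max(N,2M)$. Since $[\bH_3\ \bH_4]$ has full rank, appending $L-2M$ suitable columns gives an $N\times L$ matrix $\bA$ of rank $N$. Write $\bH_k=\bA\bG_k$ for $k=1,\dots,4$, taking for $\bG_3$ and $\bG_4$ the first and second groups of $M$ columns of $\bI_L$. Scaling $\bA$ down and the $\bG_k$ up, we may assume $\bA\bA^\dagger\preceq\bI_N$.

A relay with $L$ receive antennas and uplink matrices $\bG_k$ can simulate the original relay: it multiplies its observation by $\bA$ and adds private $\mathcal{CN}(0,\bI_N-\bA\bA^\dagger)$ noise. So every rate achievable with the $\bH_k$ is achievable with the $\bG_k$. Since $\bG_3^\dagger\bG_4=0$, the orthogonal case gives $d\le L/7$. By (\ref{eq:dstar}), Lemma \ref{lem:ob} follows. \QED

\section{DoF Achievability: Proof of Lemma \ref{lem:ib}}\label{sec:ib}

\subsection*{Principle of the beamforming design}

We look for $s\times N$ relay filters $\bU_e$, one for each pair $e$, and $M\times s$ precoders $\bV_{kj}$, one for each message, such that
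\begin{equation}\label{eq:design}
\bU_e\bH_k\bV_{kj}=\begin{cases}\bI_s,& e=\{k,j\},\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
It suffices to show that (\ref{eq:design}) is almost surely solvable. Indeed, the same statement applied to the matrices $\bar\bH_k^T$ then gives a second solution $\bar\bU_e,\bar\bV_{kj}$. User $k$ sends $\sum_j\bV_{kj}u_{kj}$, where $u_{kj}\in\mathbb C^s$ is a codeword symbol for $W_{kj}$. One slot later the relay sends $\alpha\sum_e\bar\bU_e^T\bU_eY_R$. By (\ref{eq:design}) and its transposed downlink version,
\[
\bar\bV_{kj}^TY_k=\alpha\,(u_{kj}+u_{jk})+\text{noise}.
\]
Give each symbol power $cP$. For small constants $c,\alpha>0$, all power constraints hold for every $P\ge1$, and the Gaussian noise above has a covariance that does not depend on $P$. After subtracting $\alpha u_{kj}$, user $k$ has a point-to-point Gaussian channel for $W_{jk}$ with $s$ DoF.

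\subsection{$(M,N)=(3s,7s)\Longrightarrow d\ge s$}\label{sec:A}

For a pair $e$, let $k,l$ be the two users outside $e$. The $7s\times6s$ matrix $[\bH_k\ \bH_l]$ has a left null space of dimension $s$. Let the rows of $\bU_e$ be a basis of that space, chosen by a fixed rule. Then (\ref{eq:design}) holds whenever $k\notin e$, for any precoders. The remaining conditions for user 1 read
\[
\bQ_1\bH_1\,[\bV_{12}\ \bV_{13}\ \bV_{14}]=\bI_{3s},\qquad\text{where}\quad
\bQ_1=\begin{bmatrix}\bU_{\{1,2\}}\\ \bU_{\{1,3\}}\\ \bU_{\{1,4\}}\end{bmatrix}.
\]
So user 1 only has to invert the square matrix $\bQ_1\bH_1$.

The rows of $\bQ_1$ are linearly independent. To see this, let $a_2+a_3+a_4=0$ with $a_j$ in the row space of $\bU_{\{1,j\}}$. Then $a_2$ annihilates $\bH_3$ and $\bH_4$. It also annihilates $\bH_2$, because $a_3$ and $a_4$ do. The $7s\times9s$ matrix $[\bH_2\ \bH_3\ \bH_4]$ has full row rank, so $a_2=0$. Likewise $a_3=a_4=0$.

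Now $\bQ_1$ depends only on $\bH_2,\bH_3,\bH_4$. Given these, $\det(\bQ_1\bH_1)$ is a polynomial in $\bH_1$, and it equals 1 at a right inverse of $\bQ_1$. Hence it is almost surely nonzero. The same argument applies to the other three users.

\subsection{$(M,N)=(7m,12m)\Longrightarrow d\ge 2m$}\label{sec:B}

Put $s=2m$. For each pair $e=\{i,j\}$, the equation $\bH_iv=\bH_jv'$ has at least $2M-N=s$ linearly independent solutions $(v,v')$. Take $s$ of them as the columns of $\bV_{ij}$ and $\bV_{ji}$, and put $\bF_e=\bH_i\bV_{ij}=\bH_j\bV_{ji}$. The six matrices $\bF_e$, side by side, form an $N\times N$ matrix $\bF$. If $\bF$ is invertible, the block rows $\bU_e$ of $\bF^{-1}$ satisfy (\ref{eq:design}).

A nonzero null vector $(c_e)$ of $\bF$ would give a nonzero solution $v_{ij}=\bV_{ij}c_{\{i,j\}}$ of
\begin{equation}\label{eq:system}
\bH_iv_{ij}=\bH_jv_{ji}\quad(i<j),\qquad\qquad\sum_{i<j}\bH_iv_{ij}=0 .
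\end{equation}
This system has $12M$ unknowns and $7N$ equations, so it is square. Its determinant is a polynomial in the channel entries. It therefore suffices to find one channel for which (\ref{eq:system}) has only the zero solution.

Split the relay's antennas into six blocks of size $2m$, indexed by the pairs. Split the input of user $k$ into vectors $a_e\in\mathbb C^{2m}$, one for each of the three pairs $e\ni k$, and one vector $b\in\mathbb C^m$. Let $\bH_k$ be the injective map that places
\[
a_e\ \text{in block $e$ if }k\in e,\qquad\qquad (b,\,kb)\ \text{in block $e$ if }k\notin e.
\]
Suppose $\bH_iv_{ij}=\bH_jv_{ji}$, and let $b,b'$ be the last parts of $v_{ij},v_{ji}$. The block indexed by the pair disjoint from $\{i,j\}$ gives $(b,ib)=(b',jb')$, so $b=b'=0$. Hence $\bH_iv_{ij}$ vanishes in every block whose index misses $i$ or misses $j$. That is, it is supported in block $\{i,j\}$. The six terms of the sum in (\ref{eq:system}) thus occupy different blocks, so each is zero. By injectivity, every $v_{ij}$ is zero.

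\subsection{General Cases}

Let $s=2m\le d_Y^*$. By the first form in (\ref{eq:dstar}), either $M\ge3s$ and $N\ge7s$, or $M\ge7m$ and $N\ge12m$. Switch off the surplus antennas. The remaining channel entries are still independent and continuously distributed, so Section \ref{sec:A} or Section \ref{sec:B} applies. This proves Lemma \ref{lem:ib}. \QED

\section{Conclusion}

The DoF formula for the 4-user relay MIMO $Y$ channel follows from the single-user bound, one chain rule and two matrix inversions. The two constructions mirror each other. When $N-2M=s$, the relay nulls two users at a time and the users invert. When $2M-N=s$, the users align two at a time and the relay inverts. As in \cite{Wang}, the converse holds for every $(M,N)$, while the matching achievability is in general spatially normalized. We have not revisited the separate results of \cite{Wang} on linear feasibility without extensions.

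\appendix
\section*{Appendix}

\section{The $X$ Channel: Proof of Theorem \ref{thm:x}}\label{app:x}

Exchange the labels of users 2 and 3. The active pairs are then $\{1,2\}$, $\{3,4\}$, $\{1,4\}$, $\{2,3\}$, and the complement of an active pair is active. We repeat Sections \ref{sec:ob} and \ref{sec:ib} with the active pairs only.

{\it Converse.} The single-user bound is $d\le M/2$. There are eight messages, and the first and third groups in (\ref{eq:order}) have two messages and one message. So (\ref{eq:main}) becomes $5nR\le nN\log P+\Delta+O(n)$. The two bounds on $\Delta$ give $d\le N/4$ and $d\le\max(N,2M)/5$. The minimum of the three bounds is $d_X^*$.

{\it Achievability.} At $(M,N)=(2s,5s)$ we again have $N-2M=s$, and $[\bH_2\ \bH_3\ \bH_4]$, now $5s\times6s$, has full row rank. So Section \ref{sec:A} applies, with two blocks in each $\bQ_k$. At $(M,N)=(5m,8m)$ we again have $2M-N=2m$, and (\ref{eq:system}) is square because $8M=5N$. So Section \ref{sec:B} applies, with four relay blocks and two vectors $a_e$ per user. Switching off antennas gives every even $s\le d_X^*$, and $40d_X^*$ is an even integer. \QED

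\begin{thebibliography}{99}

\bibitem{Wang} C. Wang, ``Beyond one-way communication: Degrees of freedom of multi-way relay MIMO interference networks,'' arXiv:1401.5582, 2014.

\bibitem{LLC} N. Lee, J.-B. Lim and J. Chun, ``Degrees of freedom of the MIMO Y channel: Signal space alignment for network coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 7, 2010.

\bibitem{COS} A. Chaaban, K. Ochs and A. Sezgin, ``The degrees of freedom of the MIMO Y-channel,'' arXiv:1305.3054, 2013.

\bibitem{LLL} K. Lee, N. Lee and I. Lee, ``Achievable degrees of freedom on $K$-user Y channels,'' \emph{IEEE Trans. Wireless Commun.}, vol. 11, no. 3, 2012.

\bibitem{Yuan} B. Yuan, X. Liao, F. Gao and X. Luo, ``Achievable degrees of freedom of the four-user MIMO Y channel,'' \emph{IEEE Commun. Lett.}, vol. 18, no. 1, pp. 6--9, 2014.

\bibitem{WY} R. Wang and X. Yuan, ``MIMO multiway relaying with pairwise data exchange: A degrees of freedom perspective,'' arXiv:1401.7229, 2014.

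\bibitem{LT1} K. Liu and M. Tao, ``A new DoF upper bound and its achievability for $K$-user MIMO Y channels,'' arXiv:1409.8061, 2014.

\bibitem{LT2} K. Liu and M. Tao, ``Generalized signal alignment: On the achievable DoF for multi-user MIMO two-way relay channels,'' arXiv:1405.0718, 2014.

\bibitem{LTY} K. Liu, M. Tao and D. Yang, ``Generalized signal alignment for arbitrary MIMO two-way relay channels,'' arXiv:1404.0864, 2014.

\bibitem{KN} E. Kushilevitz and N. Nisan, \emph{Communication Complexity}, Cambridge University Press, 1997.

\bibitem{HW} A. P. Hekstra and F. M. J. Willems, ``Dependence balance bounds for single-output two-way channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 35, no. 1, 1989.

\bibitem{WGJ} C. Wang, T. Gou and S. A. Jafar, ``Subspace alignment chains and the degrees of freedom of the three-user MIMO interference channel,'' arXiv:1109.4350, 2011.

\end{thebibliography}

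\end{document}
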